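\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\ro}{ro}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Coll}{Coll}
\DeclareMathOperator{\OSucc}{OSucc}
\DeclareMathOperator{\Split}{Split}
\newcommand{\bP}{\mathbb P}
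\newcommand{\bQ}{\mathbb Q}
\newcommand{\bM}{\mathbb M}
\newcommand{\bL}{\mathbb L}
\newcommand{\bT}{\mathbb T}
\newcommand{\ZFC}{\textup{\textsf{ZFC}}}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\seq}[2]{\langle #1 \mid #2\rangle}

\begin{document}

\title[Perfect Trees and the L\'evy Collapse]{Perfect Tree Forcings of Uncountable Height and the L\'evy Collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\kappa$ be a singular cardinal of uncountable cofinality $\lambda$, and let $\bP_\kappa$ be the perfect tree forcing of Dobrinen, Hathaway and Prikry. Levine and Mildenberger showed that $\bP_\kappa$ is not $(\lambda,2)$-distributive when $\kappa$ is a $\lambda$-strong limit, and asked which cardinals it collapses and what its complete subforcings are. We answer both questions by proving in \ZFC\ that $\bP_\kappa$ is forcing equivalent to $\Coll(\omega,2^{\kappa^{<\lambda}})$.

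The first step is a coloring of the nodes with $\kappa^{<\lambda}$ colors, all of which occur on every perfect tree. It removes the cardinal arithmetic from the theorem of Levine and Mildenberger for all of their perfect tree forcings. We also show that forcing with perfect binary trees of regular uncountable height $\lambda$ is always equivalent to $\Coll(\omega,2^{2^{<\lambda}})$.
\end{abstract}

\maketitle

\section{Introduction and Background}

In answer to a question of Solovay, Prikry defined a perfect tree forcing $\bP_\kappa$ for singular cardinals $\kappa$ of countable cofinality. It adds an $\omega$-sequence to $\kappa$, but if $\tau^\omega<\kappa$ for all $\tau<\kappa$, it adds none to any smaller cardinal. Dobrinen, Hathaway and Prikry \cite{DHP} defined $\bP_\kappa$ for all singular $\kappa$ and asked whether this theorem has an analog when $\lambda=\cf(\kappa)$ is uncountable.

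Levine and Mildenberger \cite{LM} gave a negative answer. They assume that $\kappa$ is a $\lambda$-strong limit, that is, $\tau^\lambda<\kappa$ for all $\tau<\kappa$. Their conclusion is that $\bP_\kappa$, which they call $\bM_\kappa$, collapses $\kappa$ to $\lambda$ and is not $(\lambda,2)$-distributive, and likewise for a number of Miller-style and Laver-style variants. They also obtain a failure of $(\omega,\cdot,\lambda^+)$-distributivity. These results do not say whether $\bM_\kappa$ adds reals. The paper ends by asking for the complete subforcings of these posets and for the cardinals that they collapse \cite[Section~6]{LM}.

We determine $\bM_\kappa$ up to forcing equivalence, with no assumption on cardinal arithmetic. The posets in the statement are recalled in Subsection~\ref{versions}.

\begin{maintheorem}
Let $\lambda$ be a regular uncountable cardinal and let $\kappa$ be a singular cardinal of cofinality $\lambda$.
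\begin{enumerate}
\item Each of $\bM_\kappa$, $\bM_\kappa^{\textup{stat}}$ and $\bM_\kappa^{\textup{club}}$ is forcing equivalent to $\Coll(\omega,2^{\kappa^{<\lambda}})$.
\item Every perfect version of $\bM_\kappa$ or $\bL_\kappa$, including the $(<\!\lambda)$-closed ones, adds a surjection from $\lambda$ onto $\kappa^{<\lambda}$ and is not $(\lambda,2)$-distributive.
\item The poset $\bT_\lambda$ of perfect binary trees of height $\lambda$ is forcing equivalent to $\Coll(\omega,2^{2^{<\lambda}})$.
\end{enumerate}
\end{maintheorem}

The collapses in (1) and (3) cannot be improved, since they reach the cardinality of the poset.

The closest earlier results on collapses to $\omega$ carry additional hypotheses. The poset $\bT_\lambda$ is treated in \cite[Section~5.3]{LM} under $2^\lambda=\lambda^+$ (see Remark~\ref{sizes}). Mildenberger and Shelah \cite{MS1} obtained a collapse of $2^\lambda$ to $\omega$ under $2^{<\lambda}=\lambda$, and under some weaker assumptions, for a different Miller forcing in which limits of splitting nodes split. Related to (2) is their theorem that club Miller forcing at a regular $\lambda$ collapses $\lambda^{<\lambda}$ to $\lambda$ \cite{MS2}. The prototype for our results is the work of Balcar and Simon \cite{BS} and of Shelah \cite{Sh861} on the cardinals that $\mathcal P(\nu)/[\nu]^{<\nu}$ makes countable.

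The rest of this section fixes notation. In Section~\ref{bernstein} we construct the coloring and deduce (2). The use of Bernstein sets of nodes comes from \cite[Section~3]{LM}, where they are found by counting perfect trees of bounded height. In general there are too many such trees, and we replace the counting by a well-foundedness argument. In Section~\ref{balcar} we use the coloring to define a long non-increasing sequence in a generic ultrapower. The places where it decreases collapse a cardinal above $\kappa^{<\lambda}$ to $\omega$. The idea of obtaining such a collapse from a tower of clubs is taken from \cite{BS,Sh861}. In Section~\ref{levy} we code every ground model subset of $\kappa^{<\lambda}$ into the generic filter and prove (1) and (3).

\subsection{Basic Notions of Trees}

Throughout, $\lambda$ is regular and uncountable, and $\seq{\kappa_\alpha}{\alpha<\lambda}$ is of one of two kinds. In the \emph{singular case} it is a strictly increasing sequence of regular cardinals above $\lambda$ with supremum $\kappa$. In the \emph{binary case} $\kappa_\alpha=2$ for all $\alpha$. Let
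\[
N=\bigcup_{\alpha<\lambda}\prod_{\beta<\alpha}\kappa_\beta
\qquad\text{and}\qquad \mu=|N|.
\]
Thus $\mu$ is $\kappa^{<\lambda}$ or $2^{<\lambda}$, respectively. In both cases $\lambda\le\mu=\mu^{<\lambda}$, by the regularity of $\lambda$.

The elements of $N$ are \emph{nodes}. We write $s\sqsubseteq t$ if $s$ is an initial segment of $t$, and $s\sqsubset t$ if it is a proper one. A \emph{tree} is a nonempty $p\subseteq N$ that is closed under initial segments. For $t\in p$, let $p\rest t$ be the set of nodes of $p$ comparable with $t$, and let $\OSucc_p(t)=\{\xi\mid t^\frown\langle\xi\rangle\in p\}$. The set of \emph{splitting nodes} is $\Split(p)=\{t\in p\mid |\OSucc_p(t)|>1\}$.

\begin{definition}
A tree $p$ is \emph{closed} if it contains each node of limit length all of whose proper initial segments are in $p$. It is \emph{perfect} if it is closed and, for all $s\in p$ and $\alpha<\lambda$, there is $t\sqsupseteq s$ in $p$ with $|\OSucc_p(t)|\ge\kappa_\alpha$.
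\end{definition}

A node of a perfect tree has extensions in the tree of every greater length below $\lambda$. The following observation is from \cite[Section~2]{DHP}. We include the proof to show that the standing arithmetic assumption of that paper plays no role.

\begin{lemma}\label{embedding}
If $r$ is perfect, there is $e\colon N\to r$ such that $s\sqsubseteq t\Leftrightarrow e(s)\sqsubseteq e(t)$, and such that the downward closure of $e[q]$ is perfect whenever $q$ is. In particular $|r|=\mu$.
\end{lemma}

\begin{proof}
Let $e(\emptyset)=\emptyset$ and take unions at limits. Given $e(t)$, choose $t^*\sqsupseteq e(t)$ with at least $\kappa_{\dom(t)}$ immediate successors in $r$, and map the immediate successors of $t$ injectively to those of $t^*$.

Let $q$ be perfect and let $q'$ be the downward closure of $e[q]$. For $t\in q$ we have $|\OSucc_{q'}(t^*)|=|\OSucc_q(t)|$, so only closure needs proof. Suppose that $u$ has limit length and that its proper initial segments are in $q'$. Let $t$ be the longest node with $e(t)\sqsubseteq u$. The proper initial segments of $t$ are in $q$. If $e(t)=u$, then $t$ has limit length, so $t\in q$ and $u\in q'$. Otherwise $e(t)\in q'$, so $t\in q$, and each $v$ with $e(t)\sqsubset v\sqsubset u$ is comparable with some $e(t^\frown\langle\xi\rangle)$. The choice of $t$ gives $v\sqsubseteq t^*$. Hence $u\sqsubseteq t^*\in q'$.
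\end{proof}

\subsection{Versions of Tree Forcing}\label{versions}

All posets of trees are ordered by inclusion. The poset of all perfect trees is $\bM_\kappa$ in the singular case and $\bT_\lambda$ in the binary case. The next definition introduces two variants and lets us treat the four posets together.

\begin{definition}\label{wide}
Let $t$ be a node of a tree $p$ and let $\alpha<\lambda$. We call $t$ \emph{$\alpha$-wide in $p$} if the following holds.
\begin{enumerate}[(i)]
\item For $\bM_\kappa$ and $\bT_\lambda$: $|\OSucc_p(t)|\ge\kappa_\alpha$.
\item For $\bM_\kappa^{\textup{stat}}$: $\dom(t)\ge\alpha$, and $\OSucc_p(t)\cap\cof(\omega)$ is stationary in $\kappa_{\dom(t)}$.
\item For $\bM_\kappa^{\textup{club}}$: $\dom(t)\ge\alpha$, and $\OSucc_p(t)$ contains a club in $\kappa_{\dom(t)}$.
\end{enumerate}
In each case the conditions are the closed trees in which every node has an $\alpha$-wide extension for every $\alpha<\lambda$.
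\end{definition}

Requiring $\OSucc_p(t)\subseteq\cof(\omega)$ in (ii) gives a dense subposet. An $\alpha$-wide node is a splitting node, and it stays wide if we decrease $\alpha$ or enlarge its set of successors.

The other perfect versions in \cite{LM} are the Laver-style posets $\bL_\kappa$, $\bL_\kappa^{\textup{stat}}$ and $\bL_\kappa^{\textup{club}}$, where every node above the stem splits, and the splitting-closed posets such as ${}^{\textup{scl}}\bM_\kappa$, where limits of splitting nodes split. All we use about them is that their conditions are perfect trees and that $p\rest t$ contains a condition whenever $t$ is a node of a condition $p$.

\subsection{Quoted Results}

We write $\bP\simeq\bQ$, and call the posets \emph{forcing equivalent}, if $\ro(\bP)\cong\ro(\bQ)$. A poset is \emph{$(\theta,\nu)$-distributive} if it adds no function from $\theta$ to $\nu$.

\begin{fact}[McAloon, see {\cite[Lemma~26.7]{Jech}}]\label{mcaloon}
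If $\nu$ is an uncountable cardinal, $|\bQ|\le\nu$, and $\bQ$ forces that $\nu$ is countable, then $\bQ\simeq\Coll(\omega,\nu)$.
\end{fact}

\begin{fact}[Shelah's club guessing, see {\cite[Theorem~2.17]{AM}}]\label{guessing}
If $\rho>\lambda^+$ is regular, there is a family of $\rho$ subsets of $\rho$, each of order type $\lambda$, such that every club in $\rho$ contains one of them.
\end{fact}

We use three textbook theorems from \cite{Jech} freely: a stationary subset of a regular uncountable $\theta$ splits into $\theta$ stationary sets, closed games are determined, and the diagonal intersection of $\mu$ clubs in $[\mu]^{<\lambda}$ is a club. A \emph{model} is an elementary submodel of a fixed, sufficiently large $H(\Theta)$. If $\theta$ is regular and uncountable and fewer than $\theta$ parameters are given, then for club many $\gamma<\theta$ there is a model $M$ containing them with $|M|<\theta$ and $M\cap\theta=\gamma$.

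\section{The Bernstein Technique Without Cardinal Arithmetic}\label{bernstein}

\begin{theorem}\label{coloring}
There is $c\colon N\to\mu$ such that for every perfect tree $p$, every $s\in p$ and every $y<\mu$, there is $t\sqsupseteq s$ in $p$ with $c(t)=y$.
\end{theorem}

Part (2) of the Main Theorem follows at once.

\begin{corollary}\label{allversions}
Let $\bQ$ be a nonempty poset of perfect trees such that $p\rest t$ contains a condition whenever $t\in p\in\bQ$. Then $\bQ$ adds a surjection from $\lambda$ onto $\mu$. If $\mu>\lambda$, as in the singular case, then $\bQ$ is not $(\lambda,2)$-distributive.
\end{corollary}

\begin{proof}
For each $\alpha<\lambda$, the conditions with only one node of length $\alpha$ are dense. So the trees in a generic filter have a unique common branch $g$ of length $\lambda$. By Theorem~\ref{coloring} and density, $\alpha\mapsto c(g\rest\alpha)$ maps $\lambda$ onto $\mu$. If $\mu>\lambda$, the induced prewellordering of $\lambda$ is a new subset of $\lambda\times\lambda$.
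\end{proof}

\subsection{Visible Sets}

For the construction it is convenient to allow $\lambda$ colors at each node.

\begin{definition}
A set $X$ is \emph{visible} if there is $\Phi\colon N\to[X]^{\le\lambda}$ such that $\bigcup_{t\in q}\Phi(t)=X$ for every perfect tree $q$.
\end{definition}

Sets of size at most $\lambda$ are visible, and if $X$ is visible then so is every set of size at most $|X|$. Replacing $\Phi(t)$ by $\bigcup_{s\sqsubseteq t}\Phi(s)$, we always take the witness to be monotone, and we denote it by $\Phi_X$. Applying the definition to $q\rest s$, we see that each $s\in q$ has, for each $x\in X$, an extension $t\in q$ with $x\in\Phi_X(t)$.

\begin{lemma}\label{parameters}
Let $K$ be visible, let $r$ be perfect, and let $\Psi\colon r\to[X]^{\le|K|}$. If $\bigcup_{t\in q}\Psi(t)=X$ for every perfect $q\subseteq r$, then $X$ is visible.
\end{lemma}

\begin{proof}
Take $e\colon N\to r$ from Lemma~\ref{embedding}. For $s\in r$ let $x_s$ be a partial function from $K$ onto $\Psi(s)$, and put
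\[
\Phi(t)=\bigcup\{x_s[\Phi_K(t)]\mid s\sqsubseteq e(t)\}.
\]
Let $q$ be perfect and let $x\in X$. Since the downward closure of $e[q]$ is perfect, there are $t\in q$, $s\sqsubseteq e(t)$ and $k\in K$ with $x=x_s(k)$. If $t'\sqsupseteq t$ is a node of $q$ with $k\in\Phi_K(t')$, then $x\in\Phi(t')$.
\end{proof}

The next lemma uses the well-known device of coloring a sequence by the position of its supremum in a stationary partition. Compare \cite{KKLW}.

\begin{lemma}\label{suprema}
Let $\theta>\lambda$ be regular and let $r$ be perfect. If some $f\colon r\to\theta$ is unbounded on every perfect $q\subseteq r$, then $\theta$ is visible.
\end{lemma}

\begin{proof}
Split $\theta\cap\cof(\omega)$ into stationary sets $S_y$, $y<\theta$, and let
\[
\Psi(t)=\{y<\theta\mid \sup\{f(s)\mid s\sqsubset t\}\in S_y\}.
\]
Given a perfect $q\subseteq r$ and $y<\theta$, take a model $M\supseteq\lambda\cup\{q,f,\theta\}$ such that $\gamma=M\cap\theta\in S_y$. Let $\seq{\gamma_n}{n<\omega}$ be cofinal in $\gamma$. A node has fewer than $\lambda$ initial segments, so $f$ is unbounded on the proper extensions in $q$ of each node of $q$. By elementarity we can choose $t_0\sqsubset t_1\sqsubset\cdots$ in $q\cap M$ with $f(t_n)\ge\gamma_n$. Then $t=\bigcup_nt_n$ is in $q$, and its proper initial segments are in $M$. Hence $\sup\{f(s)\mid s\sqsubset t\}=\gamma$ and $y\in\Psi(t)$. Now apply Lemma~\ref{parameters}.
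\end{proof}

In one situation Bernstein's original argument suffices.

\begin{lemma}\label{classical}
If $\lambda^\omega=\mu$, then $\mu$ is visible.
\end{lemma}

\begin{proof}
We may assume $\mu>\lambda$. Since $\lambda^\omega=\sum_{\alpha<\lambda}|\alpha|^\omega$, there is an infinite cardinal $\nu<\lambda$ with $\nu^\omega>\lambda$, and then $\nu^\omega=\mu$. There are at most $\mu^\nu=\mu$ maps $\varphi\colon{}^{<\omega}\nu\to N$ that preserve the initial segment relation in both directions. For each of them,
\[
A_\varphi=\Bigl\{\bigcup_n\varphi(x\rest n)\Bigm| x\in{}^\omega\nu\Bigr\}
\]
is a set of $\mu$ nodes. By Lemma~\ref{embedding}, each node of a perfect tree has $\nu$ pairwise incomparable extensions in the tree. So each perfect tree contains some $A_\varphi$. By a recursion of length $\mu$, choose pairwise distinct nodes $t_{\varphi,y}\in A_\varphi$ for all $\varphi$ and all $y<\mu$. Let $\Phi(t_{\varphi,y})=\{y\}$, and let $\Phi$ be empty elsewhere.
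\end{proof}

\subsection{Functions That Cannot Be Bounded Simultaneously}

We come to the main point of this section. Descending sequences of the form $\min(M_n\setminus\xi)$ are familiar from pcf theory. Here the ordinal $\xi$ is supplied by the closure of the trees: a decreasing $\omega$-sequence of perfect trees need not have a lower bound, but the union of their stems lies in all of them.

\begin{lemma}\label{few}
Let $\theta$ be regular with $\lambda<\theta\le\mu$. There are a perfect tree $r$, a set $K$ of size less than $\theta$, regular cardinals $\chi_k\ge\theta$ and functions $f_k\colon r\to\chi_k$ for $k\in K$, such that on each perfect $q\subseteq r$ some $f_k$ is unbounded.
\end{lemma}

\begin{proof}
Fix a bijection $o\colon N\to\mu$. For each ordinal $\delta\le\mu$ with $\cf(\delta)\ge\theta$, fix a cofinal $B_\delta\subseteq\delta$ of order type $\cf(\delta)$. Define $f_\delta\colon N\to\cf(\delta)$ by $f_\delta(t)=\otp(B_\delta\cap o(t))$ if $o(t)<\delta$, and $f_\delta(t)=0$ otherwise. If $f_\delta$ is bounded on $q$, then $\sup(o[q]\cap\delta)<\delta$.

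Suppose that the lemma fails. We construct perfect trees $q_0\supseteq q_1\supseteq\cdots$, nodes $t_0\sqsubset t_1\sqsubset\cdots$ and models $M_0\subseteq M_1\subseteq\cdots$ such that:
\begin{enumerate}[(i)]
\item $|M_n|<\theta$, $M_n\cap\theta\in\theta$, and $\lambda\cup\{o,\mu,q_n,t_n\}\subseteq M_n$;
\item $t_n\in q_n=q_n\rest t_n$ and $t_{n+1}\notin M_n$;
\item $\sup(o[q_{n+1}]\cap\delta)<\delta$ for all $\delta\in M_n$ with $\delta\le\mu$ and $\cf(\delta)\ge\theta$.
\end{enumerate}
Start with $q_0=N$, $t_0=\emptyset$ and any $M_0$ as in (i). At stage $n$, the tree $q_n$ and the functions $f_\delta$ for $\delta\in M_n$ do not witness the lemma. So all of these functions are bounded on some perfect $q\subseteq q_n$. Since $|q|=\mu>|M_n|$, we can pick $t_{n+1}\in q\setminus M_n$. This node is comparable with $t_n$, whose initial segments are all in $M_n$, so $t_n\sqsubset t_{n+1}$. Let $q_{n+1}=q\rest t_{n+1}$ and choose $M_{n+1}\supseteq M_n$ as in (i).

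Let $t=\bigcup_nt_n$. Then $t\in q_n$ for all $n$, by closure. Also $t\notin M_n$, because otherwise its initial segment $t_{n+1}$ would be in $M_n$. Hence $o(t)\notin M_n$. Let $\delta_n\le\mu$ be the least ordinal in $M_n$ above $o(t)$. If $\cf(\delta_n)<\theta$, then $\cf(\delta_n)\subseteq M_n$, so $M_n$ meets the interval $[o(t),\delta_n)$, which is impossible. Thus (iii) applies to $\delta_n$, and
\[
o(t)\le\sup(o[q_{n+1}]\cap\delta_n)<\delta_n .
\]
The ordinal in the middle belongs to $M_{n+1}$. Therefore $\delta_{n+1}<\delta_n$ for every $n$, a contradiction.
\end{proof}

Next we merge the functions $f_k$ into a single one. The first claim below is a uniformization argument of the kind used for Namba forcing and by Rubin and Shelah \cite{RS}.

\begin{lemma}\label{merge}
Let $\theta$ be regular with $\lambda<\theta\le\mu$, and suppose that $\tau^\omega<\theta$ for all cardinals $\tau<\theta$. Then $\theta$ is visible.
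\end{lemma}

\begin{proof}
Take $r$, $K$, $\chi_k$ and $f_k$ from Lemma~\ref{few}. For $\bar k=\seq{k_n}{n<\omega}\in{}^\omega K$, order $\prod_n\chi_{k_n}$ by eventual domination $\le^*$, and let $\mathfrak b(\bar k)$ be the least size of an unbounded subset. Fewer than $\theta$ functions have a pointwise bound, so $\mathfrak b(\bar k)\ge\theta$. As usual, minimality implies that $\mathfrak b(\bar k)$ is regular and that there is a $\le^*$-increasing unbounded sequence $\seq{h^{\bar k}_i}{i<\mathfrak b(\bar k)}$. For $F\in\prod_n\chi_{k_n}$ let
\[
\ind_{\bar k}(F)=\min\{i\mid F(n)<h^{\bar k}_i(n)\text{ for infinitely many }n\}.
\]
Fix pairwise disjoint stationary sets $S^{\bar k}_y\subseteq\mathfrak b(\bar k)\cap\cof(\omega)$ for $y<\theta$.

For $t\in r$, let $\Psi(t)$ be the set of $y<\theta$ such that
\[
\ind_{\bar k}\bigl(\seq{f_{k_n}(s_{n+1})}{n<\omega}\bigr)\in S^{\bar k}_y
\]
for some $\bar k\in{}^\omega K$ and some initial segments $s_1,s_2,\ldots$ of $t$. Then $|\Psi(t)|\le(|K|+\lambda)^\omega<\theta$. We show that $\bigcup_{t\in q}\Psi(t)=\theta$ for each perfect $q\subseteq r$. This suffices, since Lemma~\ref{suprema} then applies to $t\mapsto\sup\Psi(t)$.

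Fix $q$. The game $\mathcal G(\bar k)$ has $\omega$ rounds and starts from $s_0=\emptyset$. In round $n$, player I chooses $\eta_n<\chi_{k_n}$, and player II must reply with a node $s_{n+1}\sqsupset s_n$ of $q$ such that $f_{k_n}(s_{n+1})\ge\eta_n$. Player II wins if she can reply in every round. In that case the \emph{outcome} is the function $n\mapsto f_{k_n}(s_{n+1})$.

\smallskip
\textbf{Claim 1:} Player II has a winning strategy in $\mathcal G(\bar k)$ for some $\bar k$.

Otherwise, as the games are closed, I has a winning strategy $\Sigma_{\bar l}$ in $\mathcal G(\bar l)$ for each $\bar l\in{}^\omega K$. We choose $k_n$ and $s_{n+1}$ by recursion, so that $s_1,\ldots,s_{n+1}$ are legal replies to $\Sigma_{\bar l}$ whenever $\bar l$ begins with $k_0,\ldots,k_n$. Given $s_n$, choose $k_n$ such that $f_{k_n}$ is unbounded on $q\rest s_n$, and hence on the proper extensions of $s_n$ in $q$. The strategies $\Sigma_{\bar l}$ for $\bar l$ beginning with $k_0,\ldots,k_n$ propose at most $|K|^\omega<\chi_{k_n}$ moves for round $n$. So a single $s_{n+1}$ answers all of them. In the end we have defeated $\Sigma_{\bar k}$ for $\bar k=\seq{k_n}{n<\omega}$. This proves the claim.

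\smallskip
Fix such a $\bar k$ and a winning strategy $\Sigma$ for II. We omit $\bar k$ from the notation.

\smallskip
\textbf{Claim 2:} For each $y<\theta$, some play according to $\Sigma$ has an outcome $F$ with $\ind(F)\in S_y$.

Take a model $M$ that contains $\Sigma$, $\seq{f_{k_n}}{n<\omega}$ and $\seq{h_j}{j<\mathfrak b}$, such that $i=M\cap\mathfrak b\in S_y$. Let $\seq{i_m}{m<\omega}$ be cofinal in $i$. We build an increasing sequence of finite plays $P_m\in M$ according to $\Sigma$, starting with the empty play.

Given $P_m$, consider its infinite continuation in which II follows $\Sigma$ and I plays $\max_{l\le m}h_{i_l}(n)$ in each remaining round $n$. This continuation and its outcome $F_m$ belong to $M$, so $\ind(F_m)<i$. As the sequence of the $h_j$ is increasing, $F_m(n)<h_i(n)$ for infinitely many $n$. Let $P_{m+1}$ be a finite initial part of the continuation that includes such a round $n$ beyond $P_m$. Then $P_{m+1}\in M$.

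Let $F$ be the outcome of $\bigcup_mP_m$. By construction $F(n)<h_i(n)$ infinitely often. On the other hand, $F(n)\ge h_{i_m}(n)$ in all rounds beyond $P_m$, so $h_j\le^*F$ for all $j<i$. Thus $\ind(F)=i$, which proves the claim.

\smallskip
If $s_1,s_2,\ldots$ are the moves of II in the play from Claim 2, then $t=\bigcup_ns_n$ is in $q$ and $y\in\Psi(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{coloring}]
We first show that $\mu$ is visible. By Lemma~\ref{classical} we may assume $\lambda^\omega<\mu$. Then $(\lambda^\omega)^+$ is visible by Lemma~\ref{merge}. Suppose that $\theta\le\mu$ is the least cardinal that is not visible, so that $\theta>\lambda^\omega$.

If $\theta$ were singular, we could take a cofinal $A\subseteq\theta$ of size $\cf(\theta)$ and apply Lemma~\ref{parameters} to $\Psi(t)=\bigcup_{\gamma\in A}\Phi_\gamma(t)$, whose size is at most $\cf(\theta)+\lambda<\theta$. So $\theta$ is regular. For a cardinal $\tau<\theta$, consider $\Psi(t)={}^\omega(\Phi_\tau(t))$, which has size at most $\lambda^\omega$. By closure and monotonicity, every perfect tree contains, for each $x\in{}^\omega\tau$, a node $t$ with $x\in\Psi(t)$. So ${}^\omega\tau$ is visible by Lemma~\ref{parameters}, and hence $\tau^\omega<\theta$. Now Lemma~\ref{merge} says that $\theta$ is visible, a contradiction.

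It remains to pass to one color per node. For $u\in N$ choose $y_u\colon\lambda\to\mu$ whose range includes $\Phi_\mu(u)$. Fix $z\colon\lambda\to\lambda\times\lambda$ that takes each value unboundedly often. If $z(\dom(t))=(\alpha,\beta)$ and $\alpha\le\dom(t)$, let $c(t)=y_{t\rest\alpha}(\beta)$. Otherwise let $c(t)=0$. Given $s\in p$ and $y<\mu$, find $u\sqsupseteq s$ in $p$ and $\beta<\lambda$ with $y_u(\beta)=y$. There is $t\sqsupseteq u$ in $p$ with $z(\dom(t))=(\dom(u),\beta)$, and then $c(t)=y$.
\end{proof}

\section{Towers of Clubs and a First Collapse to $\omega$}\label{balcar}

From now on $\bP$ is one of $\bM_\kappa$, $\bM_\kappa^{\textup{stat}}$, $\bM_\kappa^{\textup{club}}$ and $\bT_\lambda$, and $c$ is a fixed coloring as in Theorem~\ref{coloring}. Cardinalities, cofinalities and the set $[\mu]^{<\lambda}$ are computed in the ground model $V$ unless we say otherwise.

\begin{theorem}\label{first}
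Densely many conditions in $\bP$ force some regular cardinal $\rho>\mu$ to be countable.
\end{theorem}

\subsection{The Generic Ultrafilter on the Nodes}

Let $G$ be $\bP$-generic over $V$ and let $g$ be the common branch of the trees in $G$. If $p\in G$ and $u\sqsubset g$, then $p\rest u\in G$. Define
\[
U=\{D\in\mathcal P(N)^V\mid \Split(p)\subseteq D\text{ for some }p\in G\}.
\]
This is a proper filter on $\mathcal P(N)^V$, and it contains $\{t\mid u\sqsubseteq t\}$ for each $u\sqsubset g$. We say that a property holds for \emph{almost all} $t$ if it holds on a set in $U$.

The following thinning construction is similar to the slow fusion of \cite[Section~4.1]{LM}. It is here that we use the absence of any requirement on limits of splitting nodes.

\begin{lemma}\label{thinning}
Let $p\in\bP$. Suppose that for each $s\in p$ we are given a node $\sigma(s)\sqsupseteq s$ that is $\dom(s)$-wide in $p$. Then some $q\le p$ forces that
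\[
\{\sigma(s)\mid u\sqsubseteq s\in p\}\in\dot U\quad\text{for all }u\sqsubset\dot g.
\]
\end{lemma}

\begin{proof}
We define $q$ level by level. To each $t\in q$ we assign a node $t^-$ with $t^-\sqsubseteq t\sqsubseteq\sigma(t^-)$, starting with $\emptyset^-=\emptyset$.
\begin{itemize}
\item If $t\sqsubset\sigma(t^-)$, keep only the immediate successor $v$ of $t$ with $v\sqsubseteq\sigma(t^-)$, and let $v^-=t^-$.
\item If $t=\sigma(t^-)$, keep every immediate successor $v$ of $t$ in $p$, and let $v^-=v$.
\item Keep a node $t$ of limit length if all its proper initial segments were kept. If $s^-$ is eventually constant for $s\sqsubset t$, let $t^-$ be the eventual value. Otherwise let $t^-=t$.
\end{itemize}
Then $q$ is a closed subtree of $p$ without maximal nodes, $t\mapsto t^-$ is monotone, and each $t\in\Split(q)$ equals $\sigma(t^-)$. For $t\in q$, the node $\sigma(t^-)$ is the first splitting node of $q$ extending $t$, and it keeps all its successors from $p$. If $v$ is one of these, then $\sigma(v)$ is an extension of $t$ that is $\dom(t)$-wide in $q$. As each node of $q$ has arbitrarily long extensions, $q$ is a condition.

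Suppose that $q\in G$ and $u\sqsubset g$. Let $v$ be the immediate successor of $\sigma(u^-)$ on $g$. Then $q\rest v\in G$, and each splitting node $t$ of $q\rest v$ satisfies $t=\sigma(t^-)$ and $t^-\sqsupseteq v^-=v\sqsupseteq u$.
\end{proof}

\begin{definition}
A set $D\subseteq N$ is \emph{thick in $p$} if for all $s\in p$ and $\alpha<\lambda$ it contains an extension of $s$ that is $\alpha$-wide in $p$.
\end{definition}

A set that is thick in $p$ is thick in each $p\rest u$. If $D$ is not thick in $p\rest u$, there are $u'\sqsupseteq u$ in $p$ and $\alpha<\lambda$ such that $D$ contains no extension of $u'$ that is $\alpha$-wide in $p$.

\begin{lemma}\label{thick}
Let $p\in\bP$.
\begin{enumerate}
\item If $\seq{D_\alpha}{\alpha<\lambda}$ is a $\subseteq$-decreasing sequence of sets that are thick in $p$, then some $q\le p$ forces all of them into $\dot U$.
\item If for each $s\in p$ some $q\le p\rest s$ forces $D\in\dot U$, then $D$ is thick in $p$.
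\item The filter $U$ is an ultrafilter on $\mathcal P(N)^V$. It is closed under intersections of sequences from $V$ of length less than $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply Lemma~\ref{thinning} with $\sigma(s)\in D_{\dom(s)}$. For (2), strengthen $q$ so that $\Split(q)\subseteq D$. An $\alpha$-wide extension of $s$ in $q$ is then in $D$, and it is $\alpha$-wide in $p$.

For (3) it suffices to show that whenever $N=\bigcup_{\xi<\nu}D_\xi$ in $V$ with $\nu<\lambda$, some $D_\xi$ is in $U$. By (1) and density, it is enough to find, for an arbitrary $p$, some $u\in p$ and $\xi<\nu$ such that $D_\xi$ is thick in $p\rest u$. If there are none, use closure to choose an increasing sequence of nodes $u_\xi\in p$ and ordinals $\alpha_\xi<\lambda$, for $\xi<\nu$, such that $D_\xi$ contains no $\alpha_\xi$-wide extension of $u_\xi$. A $(\sup_\xi\alpha_\xi)$-wide extension of $\bigcup_\xi u_\xi$ in $p$ then lies in no $D_\xi$, which is absurd.
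\end{proof}

We refer to the second assertion of (3) as the \emph{completeness} of $U$. For $f\colon N\to\lambda$ in $V$, let $[f]$ be its class modulo $U$. These classes are linearly ordered in the usual way.

\subsection{A Tower of Clubs}

For $Y,Z\subseteq[\mu]^{<\lambda}$, write $Y\subseteq^*Z$ if there is $b\in[\mu]^{<\lambda}$ such that every $x\in Y$ with $b\subseteq x$ belongs to $Z$. This relation is transitive.

\begin{lemma}\label{tower}
There are a regular $\chi>\mu$ and a $\subseteq^*$-decreasing sequence $\seq{C_i}{i<\chi}$ of clubs in $[\mu]^{<\lambda}$ such that no cofinal $Y\subseteq[\mu]^{<\lambda}$ satisfies $Y\subseteq^*C_i$ for all $i<\chi$.
\end{lemma}

\begin{proof}
Every club $C$ has a club subset $C'$ with $C\not\subseteq^*C'$. To see this, list $[\mu]^{<\lambda}$ as $\seq{b_\xi}{\xi<\mu}$. Choose $x_\xi\in C$ with $b_\xi\cup\{\xi\}\subseteq x_\xi$, and choose $w(\xi)\in\mu\setminus x_\xi$. The members of $C$ that are closed under $w$ form a club $C'$ that omits every $x_\xi$.

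Use this at successor steps to build a strictly $\subseteq^*$-decreasing sequence of clubs, and continue at limits as long as some club is a lower bound. The construction halts at a limit ordinal. Its cofinality $\chi$ exceeds $\mu$, since a diagonal intersection is a lower bound for any $\mu$ clubs. Let $\seq{C_i}{i<\chi}$ be a cofinal subsequence.

Suppose that $Y$ is cofinal and $Y\subseteq^*C_i$ for all $i$. As $\chi>\mu$, a single $b$ witnesses this for all $i$ in an unbounded set $I\subseteq\chi$. Then $\bigcap_{i\in I}C_i$ is closed and contains the cofinal set $\{x\in Y\mid b\subseteq x\}$. So it is a club and a lower bound for the sequence, a contradiction.
\end{proof}

Fix such a tower. We transfer it to the tree by letting
\[
a(t)=\{c(s)\mid s\sqsubset t\}\in[\mu]^{<\lambda}.
\]
The map $a$ is monotone, and it is continuous at nodes of limit length. By Theorem~\ref{coloring} and closure, any node of a condition $p$ can be extended in $p$ so that its $a$-value covers a given member of $[\mu]^{<\lambda}$. Alternating $\omega$ times between such extensions and members of $C_i$, we obtain, for all $s\in p$, $b\in[\mu]^{<\lambda}$ and $i<\chi$,
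\begin{equation}\label{catch}
\text{a node $u\sqsupseteq s$ in $p$ with }b\subseteq a(u)\in C_i.
\end{equation}

Let $\pi_i(t)$ be the largest $\alpha\le\dom(t)$ such that $a(t\rest\alpha)\in C_i$, or $0$ if there is no such $\alpha$. The maximum exists because $a$ is continuous and $C_i$ is closed. Put $a_i(t)=a(t\rest\pi_i(t))$. If $u$ is as in \eqref{catch}, then $b\subseteq a_i(t)\in C_i$ for all $t\sqsupseteq u$. By density, therefore, for all $b$ and $i$,
\begin{equation}\label{fine}
b\subseteq a_i(t)\in C_i\quad\text{for almost all }t.
\end{equation}

\begin{lemma}\label{pointers}
The following hold in $V[G]$.
\begin{enumerate}
\item If $i<j<\chi$, then $[\pi_j]\le[\pi_i]$.
\item For each $i<\chi$ there is $j<\chi$ with $[\pi_j]<[\pi_i]$.
\item If $I\subseteq\chi$ is in $V$ and $|I|\le\mu$, then $\{[\pi_i]\mid i\in I\}$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply \eqref{fine} to $j$ and a witness $b$ for $C_j\subseteq^*C_i$. For almost all $t$ we get $a_j(t)\in C_i$, and hence $\pi_j(t)\le\pi_i(t)$.

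(2) Work in $V$ and fix $i$ and a condition $p$. For $s\in p$ and $\alpha<\lambda$, the set
\[
Y_{s,\alpha}=\{a_i(t)\mid t\sqsupseteq s\text{ and $t$ is $\alpha$-wide in }p\}
\]
is cofinal by \eqref{catch}. So $Y_{s,\alpha}\not\subseteq^*C_j$ for all sufficiently large $j<\chi$. There are only $\mu$ pairs $(s,\alpha)$, so one $j>i$ works for all of them. Then $\{t\mid a_i(t)\notin C_j\}$ is thick in $p$, and some $q\le p$ forces it into $\dot U$. Since $a_j(t)\in C_j$ for almost all $t$, the condition $q$ forces $[\pi_j]\ne[\pi_i]$. Now use (1) and density.

(3) We may assume $I\ne\emptyset$. In $V$, compose $c$ with a map of $\mu$ onto $I$ to get a coloring $c_I\colon N\to I$. Say that two indices are \emph{in order at $t$} if, calling the smaller one $i$ and the larger one $j$, we have $\pi_j(t)\le\pi_i(t)$. Equal indices are always in order. Let
\[
I(t)=\{c_I(u)\mid u\sqsubset t,\text{ and $c_I(s),c_I(u)$ are in order at $t$ for all }s\sqsubset u\}.
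\]
Any two members of $I(t)$ are in order at $t$, because the nodes witnessing their membership are comparable. So $i\mapsto\pi_i(t)$ is a non-increasing function from $I(t)$ to the ordinals, and its range has a finite size $n(t)$. The function $t\mapsto n(t)$ is in $V$. By completeness there is $n<\omega$ with $n(t)=n$ for almost all $t$.

Let $i\in I$. By density there is $u\sqsubset g$ with $c_I(u)=i$. For each $s\sqsubset u$, the indices $c_I(s)$ and $i$ are in order at almost all $t$, by (1). As $u\in V$ and $\dom(u)<\lambda$, completeness gives $i\in I(t)$ for almost all $t$. If $n+1$ indices from $I$ gave distinct classes, then for almost all $t$ they would all lie in $I(t)$ and give $n+1$ distinct values $\pi_i(t)$. This contradicts the choice of $n$.
\end{proof}

\subsection{Drops}

Given a non-increasing sequence in a linear order, indexed by an ordinal, call an index $j$ a \emph{drop} if the $j$-th term is smaller than all earlier terms. Equivalently, $j$ is the first index at which its value occurs.

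\begin{proposition}\label{drops}
For densely many $p^*\in\bP$ there are a regular $\rho>\mu$ and a sequence $\seq{\psi_i}{i<\rho}$ of functions from $N$ to $\lambda$ such that $p^*$ forces the following: the sequence $\seq{[\psi_i]}{i<\rho}$ is non-increasing, and its drops form a cofinal subset of $\rho$ of order type $\omega$.
\end{proposition}

\begin{proof}
By Lemma~\ref{pointers}, the sequence $\seq{[\pi_i]}{i<\chi}$ has infinitely many drops. Let $p^*$ decide the supremum $\gamma\le\chi$ of the first $\omega$ of them. In $V$, let $\rho=\cf(\gamma)$, let $\seq{\gamma_i}{i<\rho}$ be increasing and cofinal in $\gamma$, and put $\psi_i=\pi_{\gamma_i}$. Then $p^*$ forces that $\seq{[\psi_i]}{i<\rho}$ takes infinitely many values, and that each proper initial segment of it takes finitely many. This gives the statement about drops, and Lemma~\ref{pointers}(3) gives $\rho>\mu$.
\end{proof}

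We fix such $p^*$, $\rho$ and $\psi_i$ until the end of the proof of the Main Theorem, and ``drop'' now refers to $\seq{[\psi_i]}{i<\rho}$. Although there are only countably many drops, almost any point of cofinality $\lambda$ can be made into one.

\begin{lemma}\label{prescribe}
For each $p\le p^*$ there is a club $E_p\subseteq\rho$ with the following property. If $j\in E_p\cap\cof(\lambda)$ and $s\in p$, then some $q\le p\rest s$ forces that $j$ is a drop.
\end{lemma}

\begin{proof}
For $s\in p$ and $i<\rho$, choose $j(s,i)<\rho$ and $q_{s,i}\le p\rest s$ forcing $[\psi_{j(s,i)}]<[\psi_i]$. Since $|p|=\mu<\rho$, the set $E_p$ of those $j<\rho$ with $j(s,i)<j$ for all $s\in p$ and $i<j$ is a club.

Let $j\in E_p$ be the supremum of a strictly increasing sequence $\seq{i_\alpha}{\alpha<\lambda}$, and put
\[
D_\alpha=\{t\in N\mid \psi_j(t)<\psi_{i_\beta}(t)\text{ for all }\beta\le\alpha\}.
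\]
For $s\in p$ and $\beta\le\alpha$, the condition $q_{s,i_\alpha}$ forces
\[
[\psi_j]\le[\psi_{j(s,i_\alpha)}]<[\psi_{i_\alpha}]\le[\psi_{i_\beta}].
\]
By completeness it forces $D_\alpha\in\dot U$. So each $D_\alpha$ is thick in $p$ by Lemma~\ref{thick}(2). Given $s\in p$, Lemma~\ref{thick}(1) provides $q\le p\rest s$ that forces all the $D_\alpha$ into $\dot U$. This $q$ forces that $j$ is a drop.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{first}]
Split $\rho\cap\cof(\lambda)$ into $\rho$ stationary sets in $V$. Each of them meets each $E_p$. By Lemma~\ref{prescribe} and density, $p^*$ forces that each of them contains a drop. Hence $p^*$ forces that $\rho$ is countable.
\end{proof}

\section{Equivalence With the L\'evy Collapse}\label{levy}

The following theorem contains parts (1) and (3) of the Main Theorem.

\begin{theorem}\label{main}
$\bP\simeq\Coll(\omega,2^\mu)$.
\end{theorem}

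Below $p^*$, any ground model family of $\rho$ functions on $N$ becomes countable. We will find such a family whose limits along $U$ include every ground model subset of $\mu$.

\subsection{Pointing at a Level}

\begin{lemma}\label{pointing}
There is a family $\mathcal D$ of at most $\rho$ functions $\Delta\colon N\to[\lambda]^{<\omega}$ with the following property. For each $p\le p^*$ there is $\Delta\in\mathcal D$ such that $\{t\mid\alpha\in\Delta(t)\}$ is thick in $p$ for every $\alpha<\lambda$.
\end{lemma}

\begin{proof}
For $L\subseteq\rho$ of order type at most $\lambda$ and $t\in N$, let
\[
R_L(t)=\{i\in L\mid\psi_i(t)<\psi_{i'}(t)\text{ for all }i'\in L\cap i\}.
\]
This set is finite, since $i\mapsto\psi_i(t)$ is strictly decreasing on it. For $L\in V$, the condition $p^*$ forces:
\begin{equation}\label{record}
\text{if $j$ is a drop and $i=\min(L\setminus j)$, then $i\in R_L(t)$ for almost all $t$.}
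\end{equation}
Indeed, each $i'\in L\cap i$ is below $j$, so $[\psi_i]\le[\psi_j]<[\psi_{i'}]$, and completeness applies because $|L\cap i|<\lambda$. For $p\le p^*$ let $W_p=E_p\cap\cof(\lambda)$.

\smallskip
\textbf{Case 1:} $\rho>\lambda^+$. This always holds in the singular case. For each $L$ in the family from Fact~\ref{guessing}, with increasing enumeration $\seq{i_\alpha}{\alpha<\lambda}$, put into $\mathcal D$ the function
\[
\Delta_L(t)=\{\alpha<\lambda\mid i_{\alpha+1}\in R_L(t)\}.
\]
Given $p$, choose $L$ that consists of limit points of $W_p$. For $\alpha<\lambda$ pick $j\in W_p$ with $i_\alpha<j<i_{\alpha+1}$. Each $p\rest s$ has an extension forcing that $j$ is a drop. By \eqref{record}, that extension forces $\alpha\in\Delta_L(t)$ for almost all $t$. Now apply Lemma~\ref{thick}(2).

\smallskip
\textbf{Case 2:} $\rho=\lambda^+$. Here we imitate Todor\v{c}evi\'c's walks on ordinals. For $\beta<\lambda^+$ fix $L_\beta\subseteq\beta$ of order type at most $\lambda$ such that $L_\beta\setminus j\ne\emptyset$ for all $j<\beta$. By recursion on $\beta$ define the finite sets
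\[
Z_\beta(t)=\{\beta\}\cup\bigcup\{Z_i(t)\mid i\in R_{L_\beta}(t)\}.
\]
If $p^*\in G$, then each drop $j\le\beta$ lies in $Z_\beta(t)$ for almost all $t$. This follows by induction on $\beta$: for $j<\beta$, use \eqref{record} and the inductive hypothesis at $\min(L_\beta\setminus j)$.

Fix pairwise disjoint stationary sets $S_\alpha\subseteq\lambda^+\cap\cof(\lambda)$ for $\alpha<\lambda$. Let $\mathcal D$ consist of the functions
\[
\Delta_\beta(t)=\{\alpha<\lambda\mid Z_\beta(t)\cap S_\alpha\ne\emptyset\},\qquad\beta<\lambda^+.
\]
Given $p$, choose $\beta$ such that $W_p\cap\beta$ meets every $S_\alpha$. For $\alpha<\lambda$ pick $j\in W_p\cap\beta\cap S_\alpha$. Each $p\rest s$ has an extension forcing that $j$ is a drop, and hence that $\alpha\in\Delta_\beta(t)$ for almost all $t$. Again apply Lemma~\ref{thick}(2).
\end{proof}

\subsection{Coding Subsets of $\mu$}

A node $t$ can now read the colors of its initial segments at the levels in $\Delta(t)$. We reduce these finitely many readings to one by the argument with which Kunen derived $\diamondsuit$ from $\diamondsuit^-$ \cite[Chapter~II]{Kunen}.

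\begin{lemma}\label{decoders}
There is a family $\mathcal F$ of at most $\rho$ functions $d\colon N\to[\mu]^{<\lambda}$ with the following property. For each $p\le p^*$ there are $d\in\mathcal F$ and $u\in p$ such that $\{t\mid d(t)=b\}$ is thick in $p\rest u$ for every $b\in[\mu]^{<\lambda}$.
\end{lemma}

\begin{proof}
As $\mu^{<\lambda}=\mu$, we may compose $c$ with a bijection to obtain a coloring $\hat c$ whose colors are the $\omega$-sequences of members of $[\mu]^{<\lambda}$. For $\Delta\in\mathcal D$ and $n<\omega$, let
\[
d_{\Delta,n}(t)=\hat c(t\rest\alpha)(n)
\]
if there is $\alpha\in\Delta(t)$ with $\alpha\le\dom(t)$ and $|\Delta(t)\cap\alpha|=n$. Otherwise let $d_{\Delta,n}(t)=\emptyset$. Let $\mathcal F$ be the set of these functions.

Given $p\le p^*$, take $\Delta$ from Lemma~\ref{pointing}, and suppose that no pair $d_{\Delta,n}$, $u$ is as required. Then we can choose $u_0\sqsubseteq u_1\sqsubseteq\cdots$ in $p$, ordinals $\alpha_n<\lambda$ and sets $b_n\in[\mu]^{<\lambda}$ such that $d_{\Delta,n}(t)\ne b_n$ whenever $t\sqsupseteq u_n$ is $\alpha_n$-wide in $p$. By Theorem~\ref{coloring} there is $s\sqsupseteq\bigcup_nu_n$ in $p$ with $\hat c(s)=\seq{b_n}{n<\omega}$. By the choice of $\Delta$, there is a $(\sup_n\alpha_n)$-wide node $t\sqsupseteq s$ of $p$ with $\dom(s)\in\Delta(t)$. For $n=|\Delta(t)\cap\dom(s)|$ we get $d_{\Delta,n}(t)=\hat c(s)(n)=b_n$, a contradiction.
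\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $d\in\mathcal F$ let $\dot X_d$ name the set
\[
X_d=\{y<\mu\mid y\in d(t)\text{ for almost all }t\}.
\]
Let $X\subseteq\mu$ be in $V$ and let $p\le p^*$. We find $q\le p$ and $d\in\mathcal F$ such that $q\Vdash\dot X_d=\check X$.

By Lemma~\ref{decoders}, after replacing $p$ by some $p\rest u$, there is $d\in\mathcal F$ that takes each value in $[\mu]^{<\lambda}$ on a set that is thick in $p$. So for each $s\in p$ we can choose a $\dom(s)$-wide node $\sigma(s)\sqsupseteq s$ of $p$ with
\[
d(\sigma(s))=X\cap a(s).
\]
Let $q\le p$ be given by Lemma~\ref{thinning}, and suppose that $q\in G$. Fix $y<\mu$. By Theorem~\ref{coloring} and density, there is $v\sqsubset g$ with $y\in a(v)$. For each $s\sqsupseteq v$ in $p$ we have $y\in a(s)$, so $y\in d(\sigma(s))$ if and only if $y\in X$. Almost all nodes are of the form $\sigma(s)$ for such an $s$. Hence $y\in X_d$ if and only if $y\in X$. As $y$ was arbitrary, $X_d=X$.

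Thus $p^*$ forces $\mathcal P(\mu)^V\subseteq\{X_d\mid d\in\mathcal F\}$. It also forces that $\rho$, and so $\mathcal F$, is countable, by the proof of Theorem~\ref{first}. The conditions $p^*$ are dense, so $\bP$ forces that $(2^\mu)^V$ is countable. Finally $\bP\subseteq\mathcal P(N)$ has size at most $2^\mu$, and Fact~\ref{mcaloon} applies.
\end{proof}

\subsection{Collapses and Complete Subforcings}

We can now solve both problems of \cite[Section~6]{LM} for our four posets.

\begin{corollary}
Let $\bP$ be one of $\bM_\kappa$, $\bM_\kappa^{\textup{stat}}$, $\bM_\kappa^{\textup{club}}$ and $\bT_\lambda$.
\begin{enumerate}
\item $\bP$ collapses exactly the uncountable cardinals that are at most $2^\mu$. In particular, it is not $(\omega,2)$-distributive.
\item A nondegenerate complete Boolean algebra is isomorphic to a complete subalgebra of $\ro(\bP)$ if and only if it has a dense subset of size at most $2^\mu$.
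\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from Theorem~\ref{main} and $|\bP|\le2^\mu$. For (2), if $|\bQ|\le2^\mu$, then $\bQ\times\bP\simeq\Coll(\omega,2^\mu)\simeq\bP$ by Fact~\ref{mcaloon}, so $\ro(\bQ)$ embeds completely into $\ro(\bP)$. Conversely, the canonical projection onto a complete subalgebra maps the image of $\bP$ onto a dense subset of that subalgebra.
\end{proof}

\begin{remark}\label{sizes}
Theorem~\ref{main} shows that $\bP$ has antichains of size $2^\mu$. In the arXiv versions of \cite{DHP} and \cite{LM}, the cardinalities of $\bM_\kappa$ and $\bT_\lambda$ are given as $\kappa^\lambda$ and $2^\lambda$. These values equal $2^\mu$ when $\kappa$ is a strong limit and when $2^{<\lambda}=\lambda$, respectively, but not in general. In particular, the equivalence $\bT_\lambda\simeq\Coll(\omega,\lambda^+)$ of \cite[Section~5.3]{LM} needs $2^{<\lambda}=\lambda$ as well as $2^\lambda=\lambda^+$.
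\end{remark}

\section{Further Directions}

The Laver-style and splitting-closed posets are covered by Corollary~\ref{allversions} but not by Theorem~\ref{main}, because the trees built in Lemma~\ref{thinning} need not be conditions in them. Those with club splitting are $(<\!\lambda)$-closed, so they do not collapse $\omega_1$. For the others we do not know the answer.

\begin{problem}
Are $\bL_\kappa$, $\bL_\kappa^{\textup{stat}}$ and ${}^{\textup{scl}}\bM_\kappa$ equivalent to $\Coll(\omega,2^{\kappa^{<\lambda}})$?
\end{problem}

The proof of Lemma~\ref{few} uses nodes of limit length, so it says nothing about trees of height $\omega$.

\begin{problem}
Suppose that $\cf(\kappa)=\omega<\kappa$ and $\kappa^\omega<2^\kappa$. Must there be a coloring of $\prod_{n<\omega}\kappa_n$ with $\kappa$ colors, all of which occur on the branches of every perfect tree?
\end{problem}

\end{document}
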